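\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\im}{im}
\newcommand{\bA}{\mathbb A}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\fm}{\mathfrak m}

\title{Limits of generic hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Write $M^0=M^0(r,n)$ for the moduli space of $n$ labelled hyperplanes in general position in $\bP^{r-1}$. Hacking, Keel and Tevelev \cite{HKT06} embed it in a projective scheme $M$, the fine moduli space of very stable pairs. In general $M$ is reducible, and the closure of $M^0$ is Kapranov's Chow quotient of the Grassmannian \cite{Kapranov93}. They leave two questions open. Which pairs are limits of generic arrangements? Does the closure of $M^0$ have a functorial characterisation?

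For $r=2$ the answers are as good as possible: $\overline M_{0,n}$ represents a moduli functor over $\bZ$, and $M_{0,n}$ is dense in every fibre. We show that for $r\ge3$ and large $n$ no compactification of this kind exists. We also determine the limits in a large class of pairs, and find that the answer can be arbitrarily complicated.

The scheme $M$ is defined over $\bZ$. For a ring $\Lambda$, let $X_\Lambda$ be the closure of $M^0\otimes\Lambda$ in $M\otimes\Lambda$. Throughout, $k$ is an algebraically closed field, and a pair over $k$ is called a \emph{limit} if it lies in $X_k$. Any $r-2$ hyperplanes of a generic arrangement meet in a line, on which any four others cut out four points. We call the resulting maps $M^0\to\bP^1$ the \emph{cross-ratios}. They extend to $M$, and to any moduli space over which these marked lines extend to families of stable curves.

\begin{thm}\label{main}
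Let $p$ be a prime. In {\rm(1)} and {\rm(2)}, assume $r\ge3$ and $n\ge r+2p+3$.
\begin{enumerate}
\item There is a very stable pair over $\overline{\bF}_p$ which is the specialisation of a generic arrangement in characteristic $0$, but is not a limit in characteristic $p$. So no closed subfunctor of $M$ over $\bZ$ has the limits as its geometric points.
\item Let $\overline M$ be any proper $\bZ_{(p)}$-scheme which contains $M^0\otimes\bZ_{(p)}$ as an open subscheme, and to which the cross-ratios extend. Then $M^0\otimes\bF_p$ is not dense in $\overline M\otimes\bF_p$.
\item Let $Y$ be any integral variety over $\bF_p$. For $r=3$ and suitable $n$ and $N$, the reduction $X_\bZ\otimes\bF_p$ has an irreducible component birational to $Y\times\bP^N$.
\end{enumerate}
\end{thm}

The first case of (1) and (2) is that of ten lines in the plane, with $p=2$.

The theorem comes from a smoothing criterion for $r=3$. Let $v$ be an arrangement of distinct lines over $k$, not in general position. In Section~\ref{construction} we double some of its lines and construct very stable pairs $\sigma(v,e,w)$. The parameter $w$ describes how the doubled lines separate. The parameter $e$ lies in a vector space $E_v$, and describes a first order smoothing of each multiple point, chosen independently of the others. The realisation scheme of the matroid of $v$ has a normal cone in the space of all arrangements. Its fibre at $v$ is a cone $C_v^k\subset E_v$. If $k$ has characteristic $p$, the same construction over the Witt vectors $W=W(k)$ gives a cone $C_v^W\supset C_v^k$.

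\begin{thm}\label{criterion}
The pair $\sigma(v,e,w)$ is a limit if and only if $e\in C^k_v$. In characteristic $p$, it is the specialisation of a generic arrangement in characteristic $0$ if and only if $e\in C_v^W$.
\end{thm}

Over a fixed field, for example the complex numbers, this has the following consequences.

\begin{thm}\label{fixedfield}
Let $r=3$.
\begin{enumerate}
\item Let $F_1,\dots,F_q$ be forms with integer coefficients, of the same degree $\ge2$ and linearly independent over $k$. Let $Z\subset k^q$ be the closure of the image of $(F_1,\dots,F_q)$. There are an arrangement $v$ and an injective linear map $\lambda:k^q\times k^c\to E_v$ such that $C_v^k=\lambda(Z\times k^c)$. For every $z\in k^q$ and general $s,w$, the pair $\sigma(v,\lambda(z,s),w)$ is defined, and it is a limit if and only if $z\in Z$.
\item For every $N$ there is a very stable pair which is not a limit, but which becomes a limit whenever all but at most $N$ of its boundary components are forgotten.
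\end{enumerate}
\end{thm}

By (1), recognising limits includes, for instance, recognising tensors of border rank at most a given number. By (2), no conditions involving a bounded number of lines at a time cut out the Chow quotient in $M$.

We do not classify the limits among all very stable pairs. The criterion concerns the pairs $\sigma(v,e,w)$. Also, Theorem~\ref{main} excludes a functorial description over $\bZ$. It does not exclude every description over one field, although Theorem~\ref{fixedfield} shows what such a description would have to contain.

\subsection{The idea}

Membership in $M$ is tested by the Pl\"ucker quadrics, and for $r=3$ each of these involves at most six lines. On six lines, first order smoothings of the multiple points can always be performed simultaneously. So every general $e\in E_v$ gives a point of $M$, whether or not it comes from a deformation of the whole arrangement.

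A stable limit usually forgets the relative speeds at which different multiple points are smoothed. A doubled line through two multiple points retains this ratio, since both speeds can be compared with the speed at which the two copies separate. Once enough lines are doubled, the stable pair remembers the ratios of all the determinants which vanish at $v$. These ratios are a point of the blowup of the realisation scheme. The results now follow from Mn\"ev's universality theorem, and from the fact that blowing up does not commute with reduction modulo $p$.

Several ingredients have appeared before. Doubled lines occur in the example of \cite[Sec.~7]{HKT06}, where the extra component of $M$ is detected by the absence of a log structure. Our pairs all lie in the image of Lafforgue's space (Remark~\ref{log}), so they are not detected this way. Lafforgue \cite{Lafforgue03} and Keel and Tevelev \cite{KT06} applied Mn\"ev's theorem to these compactifications, and \cite{KT06} shows that Lafforgue's space is reducible in general. Speyer and Sturmfels \cite{SS04} used the Fano plane to show that the tropical Grassmannian depends on the characteristic; see also \cite{HJJS09}. The subdivisions underlying our pairs are those given by the corank function of a matroid, see \cite{JS17}. The Chow quotient is compared with the inverse limit of GIT quotients in \cite{Hasani26}.

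\section{Limits in the toric Hilbert scheme}

\subsection{The scheme $M$}

Let $S=\bZ[p_I]$ be the polynomial ring in the Pl\"ucker coordinates, graded by $\bZ^n$, and let $T$ be its quotient by the Pl\"ucker quadrics. For a ring $A$, the set $M(A)$ consists of the homogeneous ideals of $T\otimes A$ whose quotient is an invertible $A$-module in each degree $u$ with $S_u\ne0$. This is the definition of \cite[Sec.~3]{HKT06}. The functor is represented by a projective $\bZ$-scheme \cite{HS04}. Evaluation at the Pl\"ucker vector of a generic arrangement defines the map $M^0\to M$.

Restricting an ideal to the degrees supported on a subset of the labels gives a morphism $M(r,n)\to M(r,n')$. This is what we mean by forgetting boundary components.

Take $r=3$, and write $[abc]$ for the Pl\"ucker coordinates. Given five distinct labels $c,a,b,b',o$, there are exactly three monomials of their degree in the list
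\begin{equation}\label{three}
[cab][cb'o],\qquad [cab'][cbo],\qquad [cao][cbb'].
\end{equation}
They satisfy one linear relation, with coefficients $\pm1$. So they define a morphism from $M$ to a line in $\bP^2$, which extends a cross-ratio. For general $r$, replace $c$ by a set of $r-2$ labels. We write $\rho$ for the product of all these morphisms.

\subsection{Leading terms}

Let $K$ be a discretely valued field with residue field $\kappa$. Let $x=(x_I)$ be a vector with coordinates in $K^\times$, not necessarily a Pl\"ucker vector. In each degree $u$ with $S_u\ne0$, choose a monomial $\mu_0$ such that $\mu_0(x)$ has least valuation. Consider the linear map
$$S_u\otimes\kappa\to\kappa,\qquad \mu\mapsto\text{the residue of }\mu(x)/\mu_0(x).$$
The least valuation is subadditive in $u$, so the kernels of these maps form an ideal. We call it $\lim x$. If $x$ is the Pl\"ucker vector of a point of $M^0(K)$, then $\lim x$ is the specialisation of that point in $M$.

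We say that $x$ and $x'$ have the \emph{same leading terms} if each $x_I/x'_I$ is a unit with residue $1$. Then $\lim x=\lim x'$.

\begin{lem}\label{six}
Let $r=3$. Suppose that on each set of at most six labels, $x$ has the same leading terms as some Pl\"ucker vector. Then $\lim x\in M(\kappa)$.
\end{lem}

\begin{proof}
A Pl\"ucker quadric is homogeneous of some degree $u$ supported on at most six labels. In degree $u$, the ideal $\lim x$ agrees with the limit of a Pl\"ucker vector on these labels. So it contains the quadric.
\end{proof}

From now on $\Lambda$ denotes either $k$ or, in characteristic $p$, the ring $W$. An \emph{arc} in a $\Lambda$-scheme is a point with values in a discrete valuation ring which contains $\Lambda$ and has residue field $k$. We use the following standard fact. If a scheme is integral, flat and of finite type over $\Lambda$, then each of its $k$-points is the closed point of an arc whose generic point lies in a prescribed dense open set. (Normalise a suitable integral subscheme of dimension one.) Closure commutes with flat base change, so $X_W=X_\bZ\otimes W$. Its $k$-points are the specialisations of generic arrangements in characteristic $0$.

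\section{Construction of the pairs}\label{construction}

\subsection{Smoothing the multiple points}

Let $v=(v_1,\dots,v_m)$ be linear forms on $k^3$ defining distinct lines in $\bP^2$. We assume that $v_1,\dots,v_4$ are in general position, and call them the \emph{frame}. A \emph{multiple point} is a point on at least three of the lines. We identify it with the set $P\subset[m]$ of their labels, and we assume that there is at least one.

For an ordered triple $I$ and a tuple of forms $y$, let $[I](y)$ be the corresponding determinant. Let $d_I$ be its differential at $v$. Call $I$ \emph{dependent} if $[I](v)=0$. All quantities indexed by triples are alternating in the indices. Let $\cD$ be the set of dependent triples of $[m]$, each taken in increasing order, and put
$$d=(d_I):(k^3)^m\to k^{\cD}.$$

\begin{defn}
$E_v\subset k^\cD$ is the space of vectors $e$ with the following property. For each multiple point $P$ there is $\xi\in(k^3)^m$, depending on $P$, such that $e_I=d_I(\xi)$ for all $I\subset P$.
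\end{defn}

Let $q_P\in k^3$ represent the point $P$. For distinct $a,b\in P$ we have $v_a\times v_b=\delta_{ab}\,q_P$ with $\delta_{ab}\ne0$. Thus for $a,b,c\in P$,
\begin{equation}\label{diff}
d_{abc}(\xi)=\delta_{bc}\,\xi_a(q_P)+\delta_{ca}\,\xi_b(q_P)+\delta_{ab}\,\xi_c(q_P).
\end{equation}
These expressions vanish for all triples in a subset of $P$ if and only if there is $q\in k^3$ with $\xi_a(q_P)=v_a(q)$ on that subset. In particular
$$\dim E_v=\sum_P(|P|-2).$$

Call a subset $A\subset[m]$ \emph{sparse} if it can be ordered so that each $a\in A$ belongs to at most two multiple points containing two or more earlier elements of $A$. Every set of at most six labels is sparse, since three such points require seven labels.

\begin{lem}\label{sparse}
If $A$ is sparse and $e\in E_v$, there is $\xi$ such that $e_I=d_I(\xi)$ for all dependent triples $I\subset A$.
\end{lem}

\begin{proof}
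For each $P$, choose $\xi^P$ as in the definition of $E_v$. We choose the $\xi_a$, $a\in A$, in order. Suppose that $P$ contains $a$ and at least two earlier elements. By induction and the remark after (\ref{diff}), there is $q$ such that
$$\xi_b(q_P)=\xi^P_b(q_P)+v_b(q)$$
for all earlier $b\in P$. It suffices to impose the same equation for $b=a$. This prescribes the values of the linear form $\xi_a$ on at most two non-proportional vectors, so it can be done.
\end{proof}

\subsection{Doubling}

\begin{defn}\label{admissible}
A subset $D\subset[m]$ is \emph{admissible} if
\begin{enumerate}
\item the bipartite incidence graph between $D$ and the set of all multiple points is connected, and
\item each line in $D$ meets the other lines in at least three distinct points.
\end{enumerate}
\end{defn}

Fix an admissible $D$. For each $i\in D$ add a label $i'$ and put $v_{i'}=v_i$. There are now $n=m+|D|$ labels. We use the terms above for this larger tuple too, and write a bar for the operation of removing primes. Choose forms $w_{i'}$ for $i\in D$, and put $w_a=0$ for $a\in[m]$. For $e\in E_v$ and a dependent triple $I$ of the $n$ labels, define
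$$\gamma_I=e_{\bar I}+d_I(w),$$
where $e_{\bar I}=0$ if $\bar I$ has a repeated label.

We require that every $\gamma_I$ be nonzero. This holds for general $w$ as soon as all coordinates of $e$ are nonzero, because $d_I(w)$ is a nonzero function of $w$ when $I$ contains a primed label. Note also that, by (\ref{diff}), no coordinate vanishes identically on $\im d\subset E_v$.

Define a vector $x$ over $k((t))$ by
\begin{equation}\label{model}
x_I=\begin{cases}[I](v)&\text{if $I$ is independent,}\\ t\,\gamma_I&\text{if $I$ is dependent,}\end{cases}
\end{equation}
and put $\sigma(v,e,w)=\lim x$.

\begin{prop}\label{inM}
$\sigma(v,e,w)$ is a point of $M(3,n)$. If the labels that are kept lie over a sparse subset of $[m]$, its image under the forgetful map is a limit.
\end{prop}

\begin{proof}
Let $A$ be sparse and take $\xi$ as in Lemma~\ref{sparse}. For the labels $a$ over $A$, put
$$y_a=v_a+t(\xi_{\bar a}+w_a).$$
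For a dependent triple we get $[I](y)=t\gamma_I+O(t^2)$. So on these labels $x$ has the same leading terms as the Pl\"ucker vector of the generic arrangement $y$. This proves the second assertion. The first follows from Lemma~\ref{six}.
\end{proof}

\begin{rem}\label{log}
By construction, $\sigma(v,e,w)$ is a limit of closures of generic torus orbits in $\bP(\wedge^3k^n)$, and it is contained in the Grassmannian. So it lies in the image of Lafforgue's space, as described in \cite[Sec.~3.4]{HKT06}.
\end{rem}

\section{Normal cones}

\subsection{The cone}

Let $J$ be the ideal of $\bA^{3m}_\Lambda$ generated by the determinants $[I]$, $I\in\cD$, and let $\fm$ be the maximal ideal of $v$. Define
$$C^\Lambda_v=\Spec\bigoplus_{j\ge0}J^j/\fm J^j\ \subset\ k^\cD.$$
We use only its set of $k$-points. Its projectivisation is the fibre over $v$ of the blowup of $J$. Hence a nonzero vector $e$ lies in $C_v^\Lambda$ if and only if there are an arc $y$ in $\bA^{3m}_\Lambda$ through $v$ and a nonzero element $\epsilon$ of the maximal ideal of its ring such that
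\begin{equation}\label{arc}
[I](y)/\epsilon\ \text{ is integral with residue }e_I,\quad\text{for all }I\in\cD.
\end{equation}

We have $C_v^\Lambda\subset E_v$. Indeed, fix $a,b\in P$ and $o\notin P$. For $I\subset P$ there is a Pl\"ucker relation
$$[abo][I]=\sum_{c\in I}\pm[abc]\,[I\setminus c,o].$$
It expresses $e_I$ linearly in terms of the $e_{abc}$, and $d_I$ in the same way in terms of the $d_{abc}$. By (\ref{diff}), the values $d_{abc}(\xi)$ for $c\in P\setminus\{a,b\}$ can be chosen freely.

If the scheme defined by $J$ is regular at $v$, then $C_v^\Lambda$ is a linear space whose dimension is the codimension of that scheme. For $\Lambda=k$ it then equals $\im d$.

\subsection{Reconstruction from cross-ratios}

In the next lemma, $v$ is a doubled arrangement as in Section~\ref{construction}, but over an arbitrary field $\kappa$. The $\gamma_I$ are any elements of $\kappa^\times$ such that the vector (\ref{model}) has its limit $\sigma$ in $M(\kappa)$.

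\begin{lem}\label{reconstruct}
\begin{enumerate}
\item Let $y$ be a generic arrangement of $n$ lines over a discretely valued field with residue field $\kappa$. Suppose that $y_1,\dots,y_4$ reduce to the frame, and that the cross-ratios of $y$ reduce to $\rho(\sigma)$. Then, after rescaling its members, $y$ reduces to $v$, and there is $\epsilon$ such that $[I](y)/\epsilon$ has residue $\gamma_I$ for every dependent $I$.
\item Suppose that the frame is defined over the prime field, and that each $v_a$ has a coordinate equal to $1$. Then the field of definition of $\rho(\sigma)$ contains the coordinates of $v$ and all the ratios $\gamma_I/\gamma_{I'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Scale each $y_a$ so that it has a nonzero reduction $y_a^0$. Let $a$ be a label outside the frame and $c$ a label in it. Consider the cross-ratio cut out on the line $c$ by $a$ and the other three members of the frame. As a function of the form with label $a$, it is a linear isomorphism $\bP(\kappa^3/\kappa v_c)\to\bP^1$.

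If $v_a$ is not proportional to $v_c$, the corresponding coordinate of $\rho(\sigma)$ is the value of this isomorphism at $v_a$. By hypothesis the same holds for $y^0_a$. So in all cases $v_c,v_a,y^0_a$ are linearly dependent. The four $v_c$ span $\kappa^3$, so $y^0_a$ is proportional to $v_a$. Rescale so that $y^0_a=v_a$.

For dependent triples, write $I\sim I'$ if $[I](y)/[I'](y)$ is a unit with residue $\gamma_I/\gamma_{I'}$. This is an equivalence relation, and we claim:
\begin{quote}
$(*)$ If $cab$ and $cab'$ are dependent, and $cbo$ and $cb'o$ are independent for some label $o$, then $cab\sim cab'$.
\end{quote}
The first two monomials in (\ref{three}) have valuation exactly $1$ at $x$. The third vanishes at $v$ by the Pl\"ucker relation, so it has valuation at least $1$. Thus $\rho(\sigma)$ records the ratio of the first two, namely
\begin{equation}\label{ratio}
\frac{\gamma_{cab}\,[cb'o](v)}{\gamma_{cab'}\,[cbo](v)}.
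\end{equation}
The ratio of the same monomials at $y$ has this residue, which proves $(*)$.

There are two kinds of dependent triples. Either the labels lie over three distinct lines through a multiple point $P$, or the triple is $\{i,i',b\}$ with $i\in D$. We apply $(*)$ in three ways.
\begin{itemize}
\item Two triples of the first kind at $P$ which differ in one label are equivalent: take for $o$ a line not through $P$. Such changes connect all the triples of the first kind at $P$.
\item The triples $\{i,i',b\}$ with fixed $i$ are equivalent: take $c=i$ and $a=i'$, and find $o$ by Definition~\ref{admissible}(2).
\item If $i\in D\cap P$ and $b,c$ are two other elements of $P$, then $cib\sim cii'$: again take $o$ not through $P$.
\end{itemize}
By Definition~\ref{admissible}(1), all dependent triples are equivalent. This proves (1).

For (2), let $\kappa_0$ be the field of definition of $\rho(\sigma)$. By the first part of the proof, the space $\langle v_c,v_a\rangle$ is defined over $\kappa_0$ for each member $v_c$ of the frame not proportional to $v_a$. There are at least three such members, so these spaces intersect in $\langle v_a\rangle$. Thus $v_a$ is defined over $\kappa_0$. Now (\ref{ratio}) and the same chains of triples show that $\gamma_I/\gamma_{I'}\in\kappa_0$.
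\end{proof}

\subsection{The criterion}

The following statement contains Theorem~\ref{criterion}.

\begin{thm}\label{equivalence}
Let $\sigma=\sigma(v,e,w)$. The following are equivalent.
\begin{enumerate}
\item $e\in C_v^\Lambda$.
\item $\sigma\in X_\Lambda$.
\item $\rho(\sigma)$ lies in the closure of $\rho(M^0\otimes\Lambda)$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1), and take $y$ and $\epsilon$ as in (\ref{arc}). Choose lifts $\tilde w_{i'}$ of the $w_{i'}$ and put $y_{i'}=y_i+\epsilon\tilde w_{i'}$. By multilinearity, $[I](y)/\epsilon$ has residue $e_{\bar I}+d_I(w)=\gamma_I$ for every dependent triple of the $n$ labels. For an independent triple, $[I](y)$ has residue $[I](v)$. So $y$ is generic over the fraction field.

Both at $y$ and at $x$, the monomials of least valuation in a given degree are those with the fewest dependent factors. Their ratios have the same residues. Hence $y$ specialises to $\sigma$, which proves (2). Clearly (2) implies (3).

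Assume (3). Lift the frame to $\Lambda$, and use it to identify $M^0\otimes\Lambda$ with an open subset of $(\bP^2_\Lambda)^{n-4}$. The closure of the graph of $\rho$ is proper over $\Lambda$, so it has a $k$-point over $\rho(\sigma)$. An arc through this point gives an arrangement $y$ satisfying the hypotheses of Lemma~\ref{reconstruct}(1). For $I\in\cD$ we have $\gamma_I=e_I$. So the first $m$ members of $y$ satisfy (\ref{arc}), which proves (1).
\end{proof}

\section{Universality}

The \emph{realisation scheme} of a rank $3$ matroid on $[m]$ is the subscheme of $(\bP^2_\bZ)^m$ on which the determinants of dependent triples vanish and the others are invertible. We use Mn\"ev's theorem in the scheme-theoretic form due to Lafforgue \cite[Thm.~1.14]{Lafforgue03}; see also \cite{LV13}.

\begin{thm}[Mn\"ev, Lafforgue]\label{mnev}
Let $Y$ be an affine scheme of finite type over $\bZ$. There is a rank $3$ matroid such that $\PGL(3)$ acts freely on its realisation scheme, and the quotient is isomorphic to an open subscheme of some $Y\times\bA^N$ which surjects onto $Y$.
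\end{thm}

For a matroid with a frame, let $R\subset(\bP^2_\bZ)^{m-4}$ be the scheme of realisations in which the frame is the standard one.

\begin{lem}\label{prepared}
For nonempty $Y$ as above, there is a simple matroid with a frame, a multiple point and an admissible subset, together with a surjection $R\to Y$ which is, Zariski locally on $R$, the projection from an open subscheme of some $Y\times\bA^N$.
\end{lem}

\begin{proof}
Start with the matroid of Theorem~\ref{mnev}. Discarding repeated lines does not change its realisation scheme. This scheme is a $\PGL(3)$-torsor over the quotient. The torsor is Zariski locally trivial, since the associated $\bP^2$-bundle has a section.

Add three general lines through a general point $Q$, then the lines joining $Q$ to each old multiple point, and finally four general lines to serve as the frame. The only new multiple point is $Q$, and the set of all lines through $Q$ is admissible. Each added line is either determined by the previous ones, or varies in a fibrewise dense open subset of a $\bP^1$-bundle or $\bP^2$-bundle coming from a vector bundle. Fixing the frame imposes an open condition on the remaining lines, which a general projective transform of any realisation satisfies. The lemma follows.
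\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixedfield}(1)]
Apply Lemma~\ref{prepared} to $Y=\Spec\bZ[z]/(F_1,\dots,F_q)$, where $z$ denotes the variables of the forms. Let $v$ be a realisation over $k$ lying over the origin. Near $v$, the subscheme of $\bA^{3m}_k$ defined by $J$ is smooth over $Y\otimes k$. So its complete local ring is $k[[z,z']]/(F_1,\dots,F_q)$.

The $F_i$ have degree at least two, so this presentation has the least possible number of variables. Hence there are formal coordinates $z,z',z''$ on $\bA^{3m}_k$ at $v$ in which
$$J=(F_1,\dots,F_q,z''_1,\dots,z''_c).$$
(This is the usual comparison of normal cones for different embeddings, cf.\ \cite{BF97}.) Since the $F_i$ have the same degree,
$$\bigoplus_j J^j/\fm J^j\cong k[F_1,\dots,F_q]\otimes k[z''].$$
Therefore $C_v^k=Z\times k^c$ inside $(J/\fm J)^*=k^q\times k^c$. Let $\lambda$ be the inclusion $(J/\fm J)^*\subset k^\cD$. Its image is spanned by $C_v^k$, so it lies in $E_v$.

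We have $\lambda(0\times k^c)=\im d$. So for any point of $k^q$ and general $s$, all coordinates of its image under $\lambda(\,\cdot\,,s)$ are nonzero. The last assertion now follows from Theorem~\ref{equivalence}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
We may assume that $Y$ is affine. Apply Lemma~\ref{prepared} to $Y$, regarded as a scheme over $\bZ$, and double the admissible subset. This does not change $R$, because the equations $[ii'b]=0$ force the lines $i$ and $i'$ to coincide. So we can regard $R$ as a locally closed subscheme of $(\bP^2_\bZ)^{n-4}$. Let $\eta$ be the generic point of an open subset of $R$ isomorphic to an open subset of $Y\times\bA^N$. Work in a standard affine chart containing $\eta$.

The local ring of $(\bP^2_\bZ)^{n-4}$ at $\eta$ is regular. Its maximal ideal contains $p$ and is generated by the determinants of the dependent triples. Order of vanishing at $\eta$ is a discrete valuation on the function field $K$ of $M^0$. Its residue field $\kappa$ is the function field of the exceptional divisor over $\eta$. Thus $\kappa$ is purely transcendental over $\bF_p(Y)$, and has transcendence degree $2n-8$ over $\bF_p$.

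Each dependent determinant has order exactly one, since it has nonzero derivative with respect to some line outside the frame. Choose a uniformiser $\epsilon$, and let $\gamma_I\in\kappa^\times$ be the residue of $[I]/\epsilon$. Let $v$ be the arrangement given by $\eta$. Then $\kappa$ is generated by the coordinates of $v$ and the ratios $\gamma_I/\gamma_{I'}$.

The tautological point of $M^0(K)$ specialises to the limit $\sigma\in X_\bZ(\kappa)$ of the vector (\ref{model}). By Lemma~\ref{reconstruct}(2), the residue field of the underlying point of $X_\bZ$ is all of $\kappa$. The closure of this point therefore has dimension $2n-8$. As $X_\bZ$ is flat over $\bZ$ of relative dimension $2n-8$, this closure is an irreducible component of $X_\bZ\otimes\bF_p$.
\end{proof}

\section{Examples}

It remains to give two explicit arrangements. We describe both in the dual plane, so that a multiple point becomes a collinear set of at least three points.

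\subsection{A pair that smooths only in characteristic zero}

Let $k=\overline{\bF}_p$. Take the $m=2p+3$ points
$$f_i=(i,1,0),\qquad g_i=(i,0,1)\qquad(0\le i\le p-1),$$
$$o=(1,0,0),\qquad h=(0,1,-1),\qquad h'=(1,1,-1).$$
This configuration is known in matroid theory as the Reid geometry. For $p=2$ it is the Fano plane. With indices modulo $p$, its collinear sets are
$$\{o,f_0,\dots,f_{p-1}\},\quad\{o,g_0,\dots,g_{p-1}\},\quad\{o,h,h'\},\quad\{h,f_i,g_i\},\quad\{h',f_{i+1},g_i\}.$$
The set $D=\{o,h,h'\}$ is admissible, and gives $n=2p+6$.

Take $f_0,f_1,g_0,g_1$ as the frame. In a realisation over any ring, we can give these four points the coordinates above. The other points are then determined as intersections of two lines:
$$o=f_0f_1\cap g_0g_1,\qquad h=f_0g_0\cap f_1g_1,\qquad h'=oh\cap f_1g_0,$$
$$f_{i+1}=of_0\cap h'g_i,\qquad g_{i+1}=og_0\cap hf_{i+1}\qquad(1\le i\le p-2).$$
So they too have the displayed integer coordinates. The only remaining equation is the vanishing of $\det(h',f_0,g_{p-1})=p$. Hence $R=\Spec\bF_p$.

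It follows that the scheme defined by $J$ is regular at $v$, of codimension $2m-8$ in $\bA_k^{3m}$ and $2m-7$ in $\bA_W^{3m}$. So $C_v^k=\im d$ is a hyperplane in the linear space $C_v^W$. Choose $e\in C_v^W\setminus C_v^k$ with all coordinates nonzero, choose $w$ general, and put $\sigma=\sigma(v,e,w)$. By Theorem~\ref{equivalence}, $\sigma$ is the specialisation of a generic arrangement $y$ over a field $K$ of characteristic $0$, while $\rho(\sigma)$ is not in the closure of $\rho(M^0(3,2p+6)\otimes k)$.

\begin{proof}[Proof of Theorem~\ref{main}(1) and (2)]
Let $n\ge r+2p+3$. Extend the forms $y_a$ from $K^3$ to $K^r$ in a general way. Add the last $r-3$ coordinate functions, and then general forms until there are $n$ in all. This gives a point of $M^0(r,n)(K)$.

Let $\rho'$ be the collection of cross-ratios of the first $2p+6$ hyperplanes, restricted to the plane cut out by the next $r-3$. These are among the cross-ratios of $M^0(r,n)$. By properness, our $K$-point specialises to a $k$-point $\tau$ of $\overline M$, and $\rho'(\tau)=\rho(\sigma)$. On the other hand, $\rho'$ maps $M^0(r,n)\otimes k$ into $\rho(M^0(3,2p+6)\otimes k)$. So $\tau$ is not in the closure of $M^0(r,n)\otimes k$. This proves (2).

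The same argument with $M$ in place of $\overline M$ gives the pair in (1). A closed subscheme of $M$ containing all the limits in characteristic $0$ contains $X_\bQ$, hence $X_\bZ$, and hence this pair.
\end{proof}

\subsection{An obstruction that involves many lines}

\begin{proof}[Proof of Theorem~\ref{fixedfield}(2)]
We may increase $N$, so assume that $N\ge2$ is invertible in $k$. Let $\zeta$ be a primitive $N$th root of unity, and let $G\subset k^\times$ be the union of two distinct cosets of $\langle\zeta\rangle$. Take the $m=4N+2$ points
$$f_s=(s,1,0),\quad g_s=(s,0,1)\quad(s\in G),\qquad h=(0,1,-1),\quad h'=(0,1,-\zeta).$$
The collinear sets are the set of all $f_s$, the set of all $g_s$, and the $4N$ triples $\{h,f_s,g_s\}$ and $\{h',f_{\zeta s},g_s\}$. Thus
$$\dim E_v=2(2N-2)+4N=8N-4.$$
Two of the $f_s$ and two of the $g_s$ form a frame, and $D=[m]$ is admissible.

We compute the realisation scheme near $v$. The two lines carrying the $f_s$ and the $g_s$, together with $h$ and $h'$, depend on eight parameters. Projection from $h$ followed by projection from $h'$ is an automorphism of the first line. It has two distinct fixed points, so in a suitable coordinate it is $s\mapsto\alpha s$. The multiplier $\alpha$ is a cross-ratio of $h$, $h'$ and the two points where $hh'$ meets the two lines. It is therefore a smooth function of the eight parameters, with value $\zeta$ at $v$.

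The other points are determined by one starting point for each coset. The remaining equations say that the two polygons close, and each of them is equivalent to $\alpha^N=1$. So the realisation scheme is smooth at $v$, of dimension $8-1+2=9$ in $(\bP^2)^m$. Hence
$$\dim C_v^k=2m-9=8N-5<\dim E_v.$$
For general $e\in E_v$ and general $w$, the pair $\sigma(v,e,w)$ is not a limit, by Theorem~\ref{equivalence}.

Now join $g_s$ to $f_s$ and to $f_{\zeta s}$ for each $s\in G$. The resulting graph consists of two cycles of length $2N$. A set $A\subset[m]$ with fewer than $2N$ elements meets it in a disjoint union of paths. Order $A$ by putting $h$ and $h'$ first, if they are present, and then following each path from one end. Each new point lies on one of the two long lines and completes at most one of the $4N$ triples. So $A$ is sparse. By Proposition~\ref{inM}, every set of at most $N$ labels gives a limit.
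\end{proof}

\end{document}
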